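\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator\Ai{Ai}
\DeclareMathOperator\Bi{Bi}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\def\ep{\varepsilon}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cQ{\mathcal{Q}}

\begin{document}

\title{Plancherel--Rotach expansions for four families of orthogonal polynomials from one contour integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dai, Ismail and Wang used the turning point theory of difference equations to obtain uniform Airy-type expansions for the Chen--Ismail, the Berg--Letessier--Valent and the two Conrad--Flajolet families. We give a short self-contained proof, to all orders and for the four families at once. Each generating function is essentially the exponential of a conformal map of the disc onto a square or a triangle, and convexity supplies the contours. The same generating function gives the Bessel-type expansions at the origin. We correct one constant in the Airy-type formulas and the connection coefficients in the Bessel-type formulas.
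\end{abstract}

\section{Introduction}

An orthogonal polynomial of large degree, viewed on the scale of its largest zero, oscillates on the interval filled by its zeros and grows exponentially outside it. At a moving end of this interval the two behaviors are usually joined by the Airy function. Formulas describing this picture are named after Plancherel and Rotach.

Three of the families considered here come from birth and death processes. They are defined by $\cQ_{-1}=0$, $\cQ_0=1$ and
\[
 \lambda_n\cQ_{n+1}(x)=(\lambda_n+\mu_n-x)\cQ_n(x)-\mu_n\cQ_{n-1}(x).
\]
The Berg--Letessier--Valent polynomials \cite{BV} and the Conrad--Flajolet polynomials I and II \cite{CF,GLRV} have, in this order, the rates
\begin{align*}
 \lambda_n&=(4n+1)(4n+2)^2(4n+3),& \mu_n&=(4n-1)(4n)^2(4n+1),\\
 \lambda_n&=(3n+c+1)(3n+c+2)^2,& \mu_n&=(3n+c)^2(3n+c+1),\\
 \lambda_n&=(3n+c+1)^2(3n+c+2),& \mu_n&=(3n+c-1)(3n+c)^2,
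\end{align*}
where $c>0$. The fourth family, due to Chen and Ismail \cite{CI}, is given by
\[
 \mathcal F_{n+1}(x)=x\mathcal F_n(x)-4n^2(4n^2-1)\mathcal F_{n-1}(x),\qquad \mathcal F_0=1,\quad \mathcal F_1=x .
\]
All four moment problems are indeterminate.

The main result of Dai, Ismail and Wang \cite[Theorems 2.1, 3.1, 4.1, 5.1]{DIW} is a complete Airy-type expansion for each family. Their proof takes two asymptotic solutions of the recurrence from the turning point theory of Z.~Wang and Wong \cite{WW}. To find the right linear combination, it estimates the product of the ratios of consecutive polynomials and then uses the matching method of X.-S.~Wang and Wong \cite{XW}. The companion Bessel-type expansions \cite[Theorems 3.2, 4.2, 5.2]{DIW} rest on a second theory, due to Cao and Li \cite{CL}. These methods are surveyed in \cite{WZ}. We know of no other proof of the expansions.

In this paper we apply Cauchy's formula to a generating function instead. No asymptotic theory of difference equations is needed, and the normalizing factor is read off from the integral. The price is that the argument uses the particular coefficients above, whereas the theories in \cite{WW,CL} are general.

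The ingredients have earlier sources. Generating functions involving elliptic integrals are known for the Chen--Ismail polynomials (see \cite[(1.3)]{IV}, where the formula is credited to Berg and Ismail), for the quartic rates \cite{BV}, and for the cubic rates \cite{GLRV}. Lemma \ref{lem-gf} derives them in a common form, by the same passage to constant coefficients as in \cite{GLRV}. Frenzen and Wong \cite{FW} obtained Airy and Bessel expansions from a generating function in the Laguerre case. Lemma \ref{lem-cfu} is the method of Chester, Friedman and Ursell \cite{CFU}, with Bleistein's integration by parts \cite{Ble}. We include its proof; essentially the same construction of the cubic variable for an odd phase appears in Li \cite[Lemma 3.2]{Li}.

Besides Watson's lemma and standard formulas for the gamma, Airy and Bessel functions, we quote only the ordinary saddle point method \cite[Ch.~4, \S7]{Olv}. Throughout, $c_1$ denotes a positive constant which may change.

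\begin{thm}\label{thm-saddle}
Let $\Psi$ and $a$ be analytic near a compact piecewise smooth arc. Let $v_0$ be a smooth interior point of the arc with $\Psi'(v_0)=0$ and $a(v_0)\ne0$, and suppose that $\re(\Psi(v)-\Psi(v_0))\le-c_1|v-v_0|^2$ on the arc. Then, as $\nu\to\infty$,
\[
 \frac1{2\pi i}\int e^{\nu\Psi}a\,dv\sim\frac{a(v_0)e^{\nu\Psi(v_0)}}{\sqrt{2\pi\nu\Psi''(v_0)}}\,S,
 \qquad S=1+\sum_{s\ge1}\frac{S_s}{\nu^s},
\]
where $\sqrt{\Psi''(v_0)}\,dv/i$ has positive real part at $v_0$. Each $S_s$ is a universal real polynomial in the values at $v_0$ of $1/\Psi''$, $\Psi^{(l)}$ and $a^{(l)}/a$, homogeneous of degree $-s$ in $\Psi$. The expansion is uniform when the data depend continuously on a parameter in a compact set and $c_1$ is fixed.
\end{thm}

Section 2 contains the whole proof of the Airy-type expansions. Section 3 treats the Bessel-type expansions. These do not hold on all of the range stated in \cite{DIW}, and we prove a corrected version which covers that range. Section 4 returns to the moment problems. References to \cite{DIW} are to its arXiv version.

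\section{Chen--Ismail, Berg--Letessier--Valent and Conrad--Flajolet polynomials}

We work with the monic polynomials, which satisfy $\pi_{n+1}=(x-a_n)\pi_n-b_n\pi_{n-1}$. Thus either $\pi_n=\mathcal F_n$, or $\pi_n=(-1)^n\lambda_0\cdots\lambda_{n-1}\cQ_n$ with $a_n=\lambda_n+\mu_n$ and $b_n=\lambda_{n-1}\mu_n$. The families are distinguished by the following parameters; $\alpha$ is used only from Section 3 on.
\[
\begin{array}{l|cccccc}
 &p&q&\kappa&\ep&t_+&\alpha\\ \hline
 \text{Chen--Ismail}&4&2&1&0&8&\\
 \text{Berg--Letessier--Valent}&4&4&1&0&2^{10}&1/2\\
 \text{Conrad--Flajolet I}&3&3&c+1&0&108&1/3\\
 \text{Conrad--Flajolet II}&3&3&c&1/3&108&2/3
\end{array}
\]
Put
\begin{gather*}
 k=qn+\kappa,\qquad \nu=\frac kq+\frac\ep2,\qquad x=\nu^qt,\qquad \gamma=\frac{1-\ep}2-\frac\kappa q,\\
 N_n=\sqrt2\,\Gamma(k+1)\,(q\nu)^{(q\ep-1)/2}\,\nu^{-q/2}.
\end{gather*}

\subsection{Generating function method}

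The Schwarz--Christoffel integral
\[
 u(z)=\int_0^z(1+s^p)^{-2/p}\,ds
\]
is analytic in $\Omega=\{z:z^p\notin(-\infty,-1]\}$. It maps the unit disc onto a regular $p$-gon $\Pi$ centered at $0$. The arc $|\arg z|\le\pi/p$ of the unit circle goes to the side $\re u=\rho$, where
\[
 \rho=u(1)=\frac{\Gamma(1/p)^2}{2p\,\Gamma(2/p)}.
\]
Let $\varphi_n=(1+z^p)^\ep z^k/\Gamma(k+1)$ for $n\ge-1$, and let $G=\sum_{n\ge0}\pi_n(x)\varphi_n$.

\begin{lem}\label{lem-gf}
The function $F=G|_{x=0}$ has an expansion
\[
 F(u)=\sum_{l\ge0}\frac{f_l\,u^{\kappa+ql}}{\Gamma(\kappa+ql+1)},\qquad f_0=1,\quad f_l\in\mathbb R,
\]
and $u^{1-\kappa}F'(u)$ is analytic and bounded in $\Pi$. Moreover,
\begin{equation}\label{gf}
 G=\frac1q\sum_{\xi^q=x}E_\xi,\qquad E_\xi=\int_0^ue^{\xi(u-s)}F'(s)\,ds .
\end{equation}
For any one root $\xi$ and any $0<r\le1$,
\begin{equation}\label{cauchy}
 \pi_n(x)=\frac{\Gamma(k+1)}{2\pi i}\oint_{|z|=r}\frac{E_\xi}{(1+z^p)^\ep}\,\frac{dz}{z^{k+1}} .
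\end{equation}
\end{lem}

\begin{proof}
Let $D=d/du=(1+z^p)^{2/p}d/dz$. For $p=4$ we have
\[
 D^2z^j=j(j-1)z^{j-2}+j(j+1)z^{j+2}.
\]
For $p=3$ we have, with $h=(1+z^3)^{1/3}$,
\[
 D^2z^j=j(j-1)hz^{j-2}+j(j+1)hz^{j+1},\qquad D(hz^j)=jz^{j-1}+(j+1)z^{j+2}.
\]
In the four cases $a_n$ equals
\begin{gather*}
 0,\qquad k(k+1)^2(k+2)+k(k-1)^2(k-2),\\
 k(k+1)^2+k(k-1)^2,\qquad (k+1)^2(k+2)+k^2(k-1),
\end{gather*}
and always $b_{n+1}=(k+1)_q(k+q\ep)_q$, in the notation of rising factorials. Composing the rules above therefore gives
\[
 D^q\varphi_n=\varphi_{n-1}+a_n\varphi_n+b_{n+1}\varphi_{n+1}.
\]
By the recurrence, $D^qG=xG+\varphi_{-1}$ as formal series.

Since $q$ divides $p$, the series $G$ is $u^\kappa$ times a power series in $u^q$ with constant term $1/\Gamma(\kappa+1)$. Hence $F$ has the stated form, and $G=F+xI^qG$, where $I$ is integration in $u$ from $0$. Because $D^qF=\varphi_{-1}$, the series $F$ converges near $0$. Integration along rays in the $z$-plane continues $F,\dots,D^{q-1}F$ to $\Omega$. They stay bounded near the points $z^p=-1$, since $2/p<1$. We now have
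\[
 G=\sum_{l\ge0}x^lI^{ql}F,\qquad E_\xi=\sum_{j\ge0}\xi^jI^jF,
\]
which proves \eqref{gf}. The exponents of $z$ in $I^jF$ lie in $\kappa+j+q\mathbb Z$. So $z^k$ has the same coefficient in $(1+z^p)^{-\ep}E_\xi$ as in $(1+z^p)^{-\ep}G$, and this is \eqref{cauchy}.
\end{proof}

For the first two families $\varphi_{-1}=0$, so that $F=u$ and $E_\xi=(e^{\xi u}-1)/\xi$. In general $E_\xi$ will be replaced by $\xi^{-\kappa}\Lambda(x)e^{\xi u}$, with the formal series
\[
 \Lambda(x)=\sum_{l\ge0}f_lx^{-l}.
\]

From now on $\xi=\nu t^{1/q}$, and all functions of $t$ are continued from $t>t_+$ through the upper half-plane. For the birth and death families we also allow $t<0$, for use in Section 3. Define
\[
\begin{array}{lll}
 T(w)=8\cosh w,&R(t)=t^2-64&\text{(Chen--Ismail)},\\[2pt]
 T(w)=t_+\cosh^2(w/2),\quad&R(t)=t(t-t_+)\quad&\text{(the other families)},
\end{array}
\]
so that $T'^2=R(T)$. The substitution $z=e^{-w/q}$ gives $du=-T(w)^{-1/q}dw$ and
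\[
 e^{\xi u}z^{-k}(1+z^p)^{-\ep}=e^{\rho\xi+\nu\Phi(w)}g(w),
\]
where
\[
 \Phi(w)=w+t^{1/q}(u-\rho)=\int_0^w\Bigl(1-\frac{t^{1/q}}{T(s)^{1/q}}\Bigr)ds,\qquad g(w)=\Bigl(2\cosh\frac w2\Bigr)^{-\ep}.
\]
These functions are analytic for $\re w>0$ and in the strip $|\im w|<\pi q/p$. In the strip, $\Phi$ is odd and $g$ is even.

Let $w_0$ be the saddle point given by $T(w_0)=t$, with $w_0>0$ for $t>t_+$, and put $z_0=e^{-w_0/q}$. For $0<t<t_+$ we have $w_0=i\theta$ with $0<\theta<\pi q/p$, and for $t<0$ we have $w_0-i\pi>0$. In all cases
\begin{equation}\label{second}
 \Phi''(w_0)=\frac{\sqrt{R(t)}}{qt},\qquad g(w_0)=(q^q/t)^{\ep/2}.
\end{equation}
The circle $|z|=|z_0|$ corresponds to the segment
\[
 \cL:\quad\re w=\re w_0,\quad|\im w-\arg t|\le\pi q,
\]
which we orient upwards. The next lemma expresses the convexity of $u$. It is the only global information about $\Phi$ that we need.

\begin{lem}\label{lem-convex}
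For $a>0$, the function $\re\Phi(a+is)$ decreases strictly as $s$ moves from $\arg t$ to $\arg t\pm\pi q$. In particular, $\re\Phi\le\re\Phi(w_0)$ on $\cL$.
\end{lem}

\begin{proof}
For $z=re^{i\phi}$ with $r<1$,
\[
 \partial_\phi\re(\xi u)=-\im(\xi zu'),\qquad \partial_\phi\arg(zu')=\re\frac{1-z^p}{1+z^p}>0.
\]
Also $\arg(zu')=\phi$ whenever $z^p$ is real. Hence $\arg(\xi zu')$ increases from $-\pi$ through $0$ to $\pi$ as $\phi+\arg\xi$ does. This proves the first claim. The second follows at once if $\re w_0>0$. If $0<t\le t_+$, let $a\to0$ and use $\re\Phi(w_0)=\Phi(0)=0$.
\end{proof}

\begin{prop}\label{prop-int}
Fix $\delta>0$ and $m\ge1$, and let $\Lambda_m$ be the sum of the first $m$ terms of $\Lambda$. Uniformly for $|t|\ge\delta$,
\begin{equation}\label{model}
 \pi_n(x)=\frac{\Gamma(k+1)e^{\rho\xi}}{q\,\xi^\kappa}
 \left[\frac{\Lambda_m(x)}{2\pi i}\int_{\cL}e^{\nu\Phi}g\,dw+O\bigl(\nu^{-m}|e^{\nu\Phi(w_0)}g(w_0)|\bigr)\right].
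\end{equation}
\end{prop}

\begin{proof}
Take $r=|z_0|$ in \eqref{cauchy}. By Lemma \ref{lem-convex}, the maximum of $\re(\xi u)$ on this circle is $M=\re(\xi u(z_0))$, which equals $|\xi u(z_0)|$ or $\rho\xi$. The saddle point equation $\xi z_0=q\nu(1+z_0^p)^{2/p}$ and the bound $|t|\ge\delta$ give $|\xi z_0|\asymp\nu$. Since $|u|\asymp|z|$, both $M$ and $|\xi u|$ are of exact order $\nu$. It suffices to show that, on the circle,
\begin{equation}\label{watson}
 \xi^\kappa E_\xi=e^{\xi u}\int_0^{\xi u}e^{-s}\xi^{\kappa-1}F'(s/\xi)\,ds=\Lambda_m(x)e^{\xi u}+O(\nu^{-m}e^M).
\end{equation}
Where $\re(\xi u)\le M/2$, both $\xi^\kappa E_\xi$ and $\Lambda_me^{\xi u}$ are $O(\nu^\kappa e^{M/2})$. Elsewhere the segment from $0$ to $\xi u$ lies in a fixed sector $|\arg s|\le\pi/2-c_1$. There we insert
\[
 \xi^{\kappa-1}F'(s/\xi)=\sum_{l<m}\frac{f_l\,s^{\kappa+ql-1}}{x^l\,\Gamma(\kappa+ql)}+O\bigl(|x|^{-m}|s|^{\kappa+qm-1}\bigr)
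\]
and extend the resulting integrals to infinity, at an exponentially small cost. This gives \eqref{watson}.
\end{proof}

\subsection{The exponential and oscillatory regions}

Let $S$ be the series of Theorem \ref{thm-saddle} for $\Phi$ and $g$ at $w_0$. Its coefficients are real rational functions of $e^{w_0}$, analytic in $t$ for $t\neq0,t_+$. Put
\[
 W=\frac{N_n}{2\sqrt\pi}\,x^\gamma R(t)^{-1/4}e^{\rho\xi+\nu\Phi(w_0)}.
\]

\begin{prop}\label{prop-outer}
Uniformly for $|t|\ge\delta$ and $|t-t_+|\ge\delta$, the coefficients of $S$ are bounded and
\[
 \pi_n(x)\sim\begin{cases}\Lambda(x)\,WS,&t>t_+\ \text{or}\ t<0,\\ 2\Lambda(x)\re(WS),&0<t<t_+.\end{cases}
\]
Truncation before the power $\nu^{-m}$ leaves an error $O(\nu^{-m}|W|)$.
\end{prop}

\begin{proof}
By \eqref{second}, the contribution of $w_0$ to \eqref{model} is $\Lambda WS$. It remains to exhibit the paths.

For $t>t_+$ or $t<0$ we keep $\cL$. We have
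\[
 \Phi(w_0+is)-\Phi(w_0)=is+q\,\frac{u(z_0e^{-is/q})-u(z_0)}{z_0u'(z_0)}.
\]
This extends analytically to $z_0=0$, where it equals $is+q(e^{-is/q}-1)$. The ratio $g(w_0+is)/g(w_0)$ extends too. So $z_0$ is a parameter in a compact set which includes $|t|=\infty$. By Lemma \ref{lem-convex} and $\Phi''(w_0)>0$, Theorem \ref{thm-saddle} applies uniformly.

For $0<t<t_+$, fix $\theta_1<\pi q/p$ larger than all the values of $\theta$ that occur. For a small fixed $h>0$, move $\cL$ to
\[
 w=is+h\bigl(\min(s^2,\theta_1^2)-\theta^2\bigr),\qquad|s|\le\pi q.
\]
For $|s|\le\theta_1$ the quotient $\Phi'(is)/(\theta^2-s^2)$ is positive and $\re\Phi(is)=0$. Taylor's formula then gives $\re\Phi(w)\le-c_1(s^2-\theta^2)^2$. For $|s|\ge\theta_1$, $\re\Phi$ decreases further by Lemma \ref{lem-convex}. On the two short horizontal segments joining the new ends to the old ones we have $u<0$, so these segments are negligible. Theorem \ref{thm-saddle} applies to the upper half of the path, and the lower half gives the complex conjugate.
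\end{proof}

\subsection{The large transition point}

We call a formal series in $1/\nu$ \emph{even} or \emph{odd} if it contains only even or only odd powers.

\begin{lem}\label{lem-cfu}
Let $\Psi(v,\tau)$ and $a(v,\tau)$ be analytic near $(0,0)$. Suppose that $\Psi$ is odd in $v$, and that $\Psi_v=0$, $\Psi_{vvv}>0$ and $\Psi_{v\tau}<0$ at $(0,0)$. Then the critical values of $\Psi$ are $\mp\frac23\beta^{3/2}$, where $\beta(\tau)$ is analytic, $\beta(0)=0$ and $\beta'(0)>0$. For small fixed $r>0$, and uniformly for complex $\tau$ near $0$,
\begin{align*}
 \frac1{2\pi i}\int_{re^{-i\pi/3}}^{re^{i\pi/3}}e^{\nu\Psi}a\,dv
 ={}&\frac{\Ai(\nu^{2/3}\beta)}{\nu^{1/3}}\sum_{s<m}\frac{P_s(\tau)}{\nu^s}
 -\frac{\Ai'(\nu^{2/3}\beta)}{\nu^{2/3}}\sum_{s<m}\frac{Q_s(\tau)}{\nu^s}\\
 &+O\bigl(\nu^{-m}|e^{-\frac23\nu\beta^{3/2}}|\bigr),\qquad|\arg\beta|\le\pi,
\end{align*}
with analytic $P_s$ and $Q_s$. If $a$ is even in $v$, the first series is even and the second is odd. If $a$ is odd, the reverse holds.
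\end{lem}

\begin{proof}
The critical points are $\pm v_0$, where $v_0^2$ is analytic in $\tau$ with a simple zero at $0$. Integrating $\Psi_v$ from $0$ to $v_0$ gives $\Psi(v_0)=-\frac23(\ell v_0)^3$, with $\ell(\tau)$ analytic and $\ell(0)>0$. Put $X=\ell v$ and $\beta=\ell^2v_0^2$. The odd function $\Psi-X^3/3+\beta X$ has double zeros at $X=\pm\sqrt\beta$. It therefore equals $(X^2-\beta)^2h(X,\tau)$, with $h$ analytic and odd in $X$. If we set $\zeta=X+(X^2-\beta)V$, the equation
\[
 \Psi=\zeta^3/3-\beta\zeta
 \qquad\text{becomes}\qquad
 V+XV^2+\tfrac13(X^2-\beta)V^3=h .
\]
The implicit function theorem gives a unique analytic solution $V$ vanishing at the origin, and it is odd in $X$. Thus $\zeta$ is an odd local coordinate.

Write $a\,dv=g_0\,d\zeta$, and define by successive division
\[
 g_s=P_s+Q_s\zeta+(\zeta^2-\beta)h_s,\qquad g_{s+1}=-\partial_\zeta h_s .
\]
If $g_0$ is even or odd, the parities of the $g_s$ alternate, which proves the last assertion. Now integrate by parts $m$ times, using $d\Psi=(\zeta^2-\beta)d\zeta$. The terms $P_s+Q_s\zeta$ give Airy's integral and its derivative. The boundary terms and the missing tails are $O(e^{-c_1\nu})$, which is negligible for small $\tau$.

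What remains is a constant times $\nu^{-m}\int e^{\nu\Psi}g_m\,d\zeta$. Take this integral along the vertical line through $\sqrt\beta$, joined horizontally to the two end points. On the vertical part,
\[
 \Psi=-\tfrac23\beta^{3/2}-\sqrt\beta\,s^2-\tfrac i3s^3\qquad(\zeta=\sqrt\beta+is).
\]
On the horizontal parts $\re(\zeta^2-\beta)<0$, so $\re\Psi$ decreases towards the end points. Hence $\re\Psi\le-\frac23\re\beta^{3/2}$ on the whole path.
\end{proof}

Define $U(t)$ by $\frac23U^{3/2}=-\Phi(w_0)$. This is the increasing function used in \cite{DIW}:
\begin{align*}
 \tfrac23U^{3/2}&=\int_{t_+}^t\frac{(t/s)^{1/q}-1}{\sqrt{R(s)}}\,ds,&& t\ge t_+,\\
 \tfrac23(-U)^{3/2}&=\int_t^{t_+}\frac{1-(t/s)^{1/q}}{\sqrt{-R(s)}}\,ds,&&0<t\le t_+.
\end{align*}
Let $\cM=\Ai$ on $[0,\infty)$ and $\cM=(\Ai^2+\Bi^2)^{1/2}$ on $(-\infty,0)$. We can now prove the main theorem.

\begin{thm}\label{thm-airy}
For each of the four families there are real analytic functions $A_s(t)$ and $B_s(t)$ on $(0,\infty)$, with $A_0=1$ and $B_0=0$, such that
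\begin{align}
 \pi_n(\nu^qt)\sim{}&N_n\,x^\gamma e^{\rho x^{1/q}}\left(\frac{U(t)}{R(t)}\right)^{1/4}\notag\\
 &\times\left[\Ai(\nu^{2/3}U)\sum_{s=0}^\infty\frac{A_s(t)}{\nu^{s-1/6}}+\Ai'(\nu^{2/3}U)\sum_{s=0}^\infty\frac{B_s(t)}{\nu^{s+1/6}}\right].\label{airy}
\end{align}
If the sums are restricted to $s<m$, the error in the bracket is $O(\nu^{1/6-m}\cM(\nu^{2/3}U))$, uniformly for $\delta\le t<\infty$, for every $\delta>0$.
\end{thm}

\begin{proof}
Let $\Theta_\mu(s)=1+(4\mu^2-1)/(8s)+\cdots$ be the series in the expansion $K_\mu(s)\sim\sqrt{\pi/(2s)}\,e^{-s}\Theta_\mu(s)$. As $X\to+\infty$, with $s=\frac23X^{3/2}$,
\begin{equation}\label{large}
 \Ai(X)\sim\frac{e^{-s}\Theta_{1/3}(s)}{2\sqrt\pi X^{1/4}},\qquad
 \Ai'(X)\sim-\frac{X^{1/4}e^{-s}\Theta_{2/3}(s)}{2\sqrt\pi}.
\end{equation}
As $X\to-\infty$, one takes $\arg X=\pi$ and twice the real parts. For $t\ne t_+$, comparing powers of $\nu$ in
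\begin{equation}\label{coef}
 S=\Theta_{1/3}\bigl(\tfrac23\nu U^{3/2}\bigr)\cA-U^{1/2}\,\Theta_{2/3}\bigl(\tfrac23\nu U^{3/2}\bigr)\cB
\end{equation}
determines a unique even series $\cA=1+\cdots$ and a unique odd series $\cB$. We define
\[
 \sum A_s\nu^{-s}=\Lambda(\nu^qt)\cA,\qquad\sum B_s\nu^{-s}=\Lambda(\nu^qt)\cB .
\]
For $t\ge t_++\delta$ the coefficients of $\cA$ and $U^{1/2}\cB$ are real and bounded. There \eqref{airy} follows from Proposition \ref{prop-outer}, \eqref{large} and \eqref{coef}.

Next let $t$ be near $t_+$. In \eqref{model}, replace $\cL$ by a path from $re^{-i\pi/3}$ to $re^{i\pi/3}$, continued vertically to $\im w=\pm\pi q$ and then horizontally to the ends of $\cL$. For small $r$ we have $\re\Phi(re^{\pm i\pi/3})\le-c_1$. The vertical parts are thus negligible by Lemma \ref{lem-convex}, and so are the horizontal parts, where $u<0$. Apply Lemma \ref{lem-cfu} to the rest, with $\Psi=\Phi$, $a=g$, $\tau=t-t_+$ and $\beta=U$. Since
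\[
 |e^{-\frac23\nu U^{3/2}}|=O\bigl(\nu^{1/6}\cM(\nu^{2/3}U)\bigr),
\]
taking one extra term gives an expansion of the form \eqref{airy} with the stated error. In place of $\cA$ and $\cB$ it contains an even and an odd series whose coefficients are analytic at $t_+$. For fixed $t>t_+$ these series satisfy \eqref{coef}, by Proposition \ref{prop-outer}. So they are $\cA$ and $\cB$.

The coefficients of $\cA$ and $\cB$ are therefore analytic on all of $(0,\infty)$, and hence real there. For $\delta\le t\le t_+-\delta$, multiply \eqref{coef} by $W$ and take twice the real part. Proposition \ref{prop-outer} and \eqref{large} again give \eqref{airy}.
\end{proof}

\begin{rmk}\label{rmk-const}
For the three birth and death families, Stirling's formula shows that $N_n/(\lambda_0\cdots\lambda_{n-1})$ is asymptotic to
\[
 \frac{2\sqrt{2\pi}}{n},\qquad
 \frac{3^{c+1}\Gamma(\frac{c+1}3)\Gamma(\frac{c+2}3)^2}{\sqrt2\,\pi\,n^{2/3}},\qquad
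 \frac{3^{c+1/2}\Gamma(\frac{c+1}3)^2\Gamma(\frac{c+2}3)}{\sqrt2\,\pi\,n^{5/6}} .
\]
These agree with the prefactors in \cite[Theorems 3.1, 4.1, 5.1]{DIW}. The quotient of the two normalizations has a complete expansion in $1/\nu$ with leading term $1$. Absorbing it into the sums gives those theorems as stated.

For the Chen--Ismail polynomials, $N_n=(2n+1)!\,\nu^{-3/2}\sim4\sqrt\pi\,(2n/e)^{2n}$. In the same way we obtain \cite[Theorem 2.1]{DIW}, now on all of $[\delta,\infty)$, except that the constant $1/(4\sqrt2\,\pi^{3/2})$ printed there must be $1/(2\sqrt2\,\pi^{3/2})$. As a check, for $n=1$ and $t=8$ the leading term of \eqref{airy} is about $17.8$, and $\mathcal F_1(18)=18$.
\end{rmk}

\section{Birth and death process polynomials near the origin}

In this section $p=q$ and $t<t_+$. As $t\to0$, the saddle point $w_0$ tends to $i\pi$, which corresponds to a vertex of $\Pi$. Put
\[
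 Z=t^{1/2}\int_0^1\frac{s^{-1/q}-1}{\sqrt{s(t_+-ts)}}\,ds,\qquad y=-iZ=\Phi(i\pi)-\Phi(w_0).
\]
Then $y>0$ for $t<0$, and $Z^2$ is the function $U^*(t)$ of \cite{DIW}.

\subsection{Determination of the connection coefficients}

Let $\sigma=\rho/\cos(\pi/q)$, and introduce local variables by $w=i\pi+\omega$ and $u=e^{-i\pi/q}(\sigma-v)$. Then
\[
 v=\int_0^\omega\bigl(t_+\sinh^2(s/2)\bigr)^{-1/q}ds .
\]
With $d=q/(q-2)\in\{2,3\}$, it follows that $\omega$ is $v^d$ times a power series in $v^{2d}$ with positive constant term. Put $\hat F(s)=e^{i\pi\kappa/q}F(e^{-i\pi/q}s)$, and define $\hat G$ in the same way. Recall that $D^qF=\varphi_{-1}$. For $q=4$ this gives $\hat F^{(4)}=0$. For $q=3$ it shows that $\hat F^{(3)}(\sigma-v)$ is $v^{3\ep}$ times a power series in $v^3$. In both cases $\hat F$ is analytic at $\sigma$, and we define
\[
 C(\eta)=\int_0^\sigma e^{\eta(\sigma-s)}\hat F'(s)\,ds+\sum_{l=1}^{q-1}\frac{\hat F^{(l)}(\sigma)}{\eta^l}.
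\]
As $\eta\to\infty$, Watson's lemma and a trivial bound give
\begin{equation}\label{Casy}
 C(\eta)\sim\frac{e^{\sigma\eta}}{\eta^\kappa}\Lambda(-\eta^q)\quad\Bigl(|\arg\eta|\le\frac\pi q\Bigr),\qquad C(\eta)=O(1)\quad(\re\eta\le0).
\end{equation}
The roots of $\eta^q=-x$ are $\eta_j=\xi e^{i\pi(2j-1)/q}$, $0\le j<q$.

\begin{lem}\label{lem-loop}
For small fixed $r>0$, and uniformly for small complex $t\ne0$,
\[
 \frac{(-1)^n\pi_n(x)}{\Gamma(k+1)}=\frac1q\sum_{j=0}^{q-1}C(\eta_j)\cH(\eta_j/\nu)+O(e^{-r\nu/2}),
\]
where, with $\arg\omega$ running from $-\pi$ to $\pi$,
\[
 \cH(\tau)=\frac1{2\pi i}\int_{|\omega|=r}e^{\nu(\omega-\tau v)}\Bigl(2\sinh\frac\omega2\Bigr)^{-\ep}d\omega .
\]
\end{lem}

\begin{proof}
By Cauchy's formula in the variable $z^q=-e^{-\omega}$, the left side equals
\[
 \frac1{2\pi i}\int_{1-i\pi}^{1+i\pi}\hat G(\sigma-v)\,e^{\nu\omega}\Bigl(2\sinh\frac\omega2\Bigr)^{-\ep}d\omega .
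\]
The integrand has period $2\pi i$. Move the path to $\re\omega=-r$, together with the circle $|\omega|=r$ around the branch point. By \eqref{gf}, the line contributes at most $e^{-r\nu+O(1+|\xi|)}$, which is $O(e^{-r\nu/2})$ for small $t$.

We have $\hat G^{(q)}+x\hat G=\hat F^{(q)}$. The function $q^{-1}\sum_jC(\eta_j)e^{-\eta_jv}$ solves the homogeneous equation. Differentiating \eqref{gf} shows that it has the same derivatives of order less than $q$ as $\hat G(\sigma-v)$ at $v=0$. The difference of the two functions is therefore $0$ for $q=4$, and is $v^{3\ep}$ times a power series in $v^3$ for $q=3$. After division by $(2\sinh(\omega/2))^\ep$ it is analytic in $|\omega|\le r$, so it contributes nothing on the circle.
\end{proof}

We define $C_1(x)$ and $C_2(x)$ by the following identity in $s$, both sides of which solve Bessel's equation:
\begin{equation}\label{C12}
 C_1(x)J_\alpha(s)+C_2(x)Y_\alpha(s)=\frac1\pi\sum_{j=0}^{q-1}C(\eta_j)\,\eta_j^{q(1-\ep)/2}K_\alpha\bigl(se^{i\pi(j-1/2)}\bigr).
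\end{equation}
For example, if $q=4$, then $C(\eta)=e^{\sigma\eta}/\eta$, and
\[
 C_1=2\xi\sinh(\rho\xi)\sin(\rho\xi),\qquad C_2=-2\xi\cosh(\rho\xi)\cos(\rho\xi).
\]

\subsection{The small transition point}

\begin{lem}\label{lem-H}
Let $\tau$ be small, put $t=-\tau^q$, and take the branch of $y$ which is positive for $\tau>0$. Then
\[
 \cH(\tau)\sim\tau^{q(1-\ep)/2}\bigl[K_\alpha(\nu y)\,\cA_1+yK_{\alpha+1}(\nu y)\,\cB_1\bigr],
\]
where $\cA_1$ is even, $\cB_1$ is odd, and their coefficients are analytic in $t$. Every term is analytic in $\tau$. Truncation before $\nu^{-m}$ leaves an error $O(\nu^{-m}e^{\nu|\re y|})$, and $O(\nu^{-m}e^{-\nu y})$ if $\tau>0$.
\end{lem}

\begin{proof}
Since $yK_{\alpha+1}(\nu y)=yK_{1-\alpha}(\nu y)+2\alpha\nu^{-1}K_\alpha(\nu y)$, it suffices to prove the claim with $K_{1-\alpha}$ in place of $K_{\alpha+1}$. Use $v$ as the variable of integration. The ends of the path have arguments $\pm\pi/d$. The phase $\Psi=\omega(v)-\tau v$ has the critical value $-y$, and $y/\tau^{q/2}$ is a nonvanishing analytic function of $t$. If $\ep=0$, an integration by parts makes the amplitude $a=\tau$, up to exponentially small end terms. If $\ep=1/3$, the amplitude $a$ is $v$ times a power series in $v^6$.

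Let $q=4$. The saddle point is simple even at $\tau=0$. Theorem \ref{thm-saddle}, on the vertical line through it, gives
\[
 \cH\sim\tau\nu^{-1/2}e^{-\nu y}\sum_{s\ge0} d_s(\tau)\nu^{-s}
\]
with analytic $d_s$. The substitution $(v,\tau)\mapsto(iv,i\tau)$ changes the sign of $\Psi$ and preserves $\Psi_{vv}$. Hence $d_s(i\tau)=(-1)^sd_s(\tau)$, so that $d_{2s}$ and $d_{2s+1}/y$ are analytic in $t$. The claim follows from $K_{1/2}(s)=\sqrt{\pi/(2s)}\,e^{-s}$.

Let $q=3$. Lemma \ref{lem-cfu} applies, with $\frac23\beta^{3/2}=y$. Put $\varpi=e^{2\pi i/3}$. The substitution $(v,\tau)\mapsto(v/\varpi,\varpi\tau)$ preserves $\Psi$. It multiplies $\beta$, $\zeta$ and $a\,dv$ by $\varpi$, $\varpi^{-1}$ and $\varpi^{3\ep}$. By their construction, $P_s$ and $Q_s$ are then multiplied by $\varpi^{1+3\ep}$ and $\varpi^{2+3\ep}$. Up to factors analytic in $t$, the pair $(P_s,Q_s)$ is thus $(\tau,\tau^2)$ for $\ep=0$ and $(\tau^2,1)$ for $\ep=1/3$. The claim follows from the parity statement of Lemma \ref{lem-cfu} and
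\[
 \frac{\Ai(\nu^{2/3}\beta)}{\nu^{1/3}}=\frac{\beta^{1/2}K_{1/3}(\nu y)}{\pi\sqrt3},\qquad
 -\frac{\Ai'(\nu^{2/3}\beta)}{\nu^{2/3}}=\frac{\beta K_{2/3}(\nu y)}{\pi\sqrt3}.\qedhere
\]
\end{proof}

Write $\cC_\mu=C_1(x)J_\mu+C_2(x)Y_\mu$. Let $\cM^*=|x^\gamma e^{\sigma\eta_0}K_\alpha(\nu y)|$ for real $x$ with $|x|\ge1$. For $|x|<1$, give $\cM^*$ its value at $x=1$.

\begin{thm}\label{thm-bessel}
For each birth and death family there are real analytic functions $A_s^*(t)$ and $B_s^*(t)$ on $(-\infty,t_+)$, with $A_0^*=1$ and $B_0^*=0$, such that for every sufficiently small $\delta>0$,
\begin{align}
 (-1)^n\pi_n(\nu^qt)\sim{}&N_n\sqrt{\frac\nu2}\left(\frac{Z^2}{t(t_+-t)}\right)^{1/4}\notag\\
 &\times\left[\cC_\alpha(\nu Z)\sum_{s=0}^\infty\frac{A_s^*(t)}{\nu^s}+Z\,\cC_{\alpha+1}(\nu Z)\sum_{s=0}^\infty\frac{B_s^*(t)}{\nu^s}\right]\label{bessel}
\end{align}
uniformly for $-\delta\le t\le t_+-\delta$. The same holds uniformly for $-\infty<t\le-\delta$ if only the term $j=0$ is kept in \eqref{C12}. If the sums are restricted to $s<m$, the error in the bracket is $O(\nu^{-m}\cM^*)$.
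\end{thm}

\begin{proof}
For $t\neq0$, define the even series $\cA^*=\sum A_s^*\nu^{-s}$ and the odd series $\cB^*=\sum B_s^*\nu^{-s}$ by
\begin{equation}\label{coef2}
 S=\Theta_\alpha(\nu y)\cA^*+y\,\Theta_{\alpha+1}(\nu y)\cB^* .
\end{equation}
Put $y_j=ye^{i\pi j}$. Applying $\alpha-s\,d/ds$ to \eqref{C12}, we see that the bracket in \eqref{bessel} is
\begin{equation}\label{Kform}
 \frac1\pi\sum_jC(\eta_j)\,\eta_j^{q(1-\ep)/2}\bigl[K_\alpha(\nu y_j)\cA^*+y_jK_{\alpha+1}(\nu y_j)\cB^*\bigr].
\end{equation}
Since $\rho\xi+\nu\Phi(i\pi)=\sigma\eta_0+i\pi\nu$ and $\nu+\gamma=n+\frac12$, we also have
\[
 (-1)^nW=\frac{N_n}{2\sqrt\pi}\left(\frac{Z^2}{t(t_+-t)}\right)^{1/4}\eta_0^{q\gamma}\,y^{-1/2}e^{\sigma\eta_0-\nu y}.
\]
By \eqref{Casy} and \eqref{coef2}, the term $j=0$ thus contributes $(-1)^n\Lambda WS$ to \eqref{bessel} when $|t|\ge\delta$. Proposition \ref{prop-outer} now proves the case $t\le-\delta$.

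Next let $|t|\le\delta$ and $|x|\ge1$. Lemmas \ref{lem-loop} and \ref{lem-H} give an expansion of the form \eqref{Kform}, with an even and an odd series whose coefficients are analytic at $t=0$. For $t>0$, $y$ is imaginary. For $t<0$ and small $\delta$ we have $4\nu y\le\sigma\eta_0$, and $\re\eta_j\le0$ for $j\ne0$. In both cases \eqref{Casy} bounds the error by $\nu^{L-m}\cM^*$, with $L$ independent of $m$. The standard bounds
\[
 |K_\alpha(\nu y_j)|+|y_jK_{\alpha+1}(\nu y_j)|=O\bigl(e^{2\nu\re y}|K_\alpha(\nu y)|\bigr),
\]
in which the exponential can be omitted for $j=0$, show that the terms of index $s$ are $O(\nu^{-s}\cM^*)$. Taking more terms therefore removes the factor $\nu^L$. For fixed $t<0$ the term $j=0$ dominates exponentially. Proposition \ref{prop-outer} then shows that the two series satisfy \eqref{coef2}, so they are $\cA^*$ and $\cB^*$.

The same estimates hold on the complex circle $|x|=1$, where $\nu y\to0$. Each summand of \eqref{Kform} is the same function of $\eta_j$, with a pole of order less than $q$ at $0$. The sum is therefore analytic in $x$ at $0$, and the maximum principle extends the error bound to $|x|\le1$.

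Finally, the coefficients of $\cA^*$ and $\cB^*$ are real for $t<0$ and analytic at $0$, so they are real on $(0,t_+)$. For $\delta\le t\le t_+-\delta$, the terms $j=0,1$ of \eqref{Kform} are thus complex conjugates, and the others are exponentially smaller. Proposition \ref{prop-outer} completes the proof.
\end{proof}

\begin{rmk}
If one keeps only $j=0,1$ in \eqref{C12} and replaces $C(\eta)$ by $\eta^{-\kappa}e^{\sigma\eta}$, one obtains
\[
 C_1=x^\gamma e^{\rho\xi}\sin\chi,\qquad C_2=-x^\gamma e^{\rho\xi}\cos\chi,\qquad
 \chi=\rho\xi\tan\frac\pi q+\pi\Bigl(\gamma-\frac\alpha2\Bigr).
\]
With Remark \ref{rmk-const}, these give the formulas of \cite[Theorems 3.2, 4.2, 5.2]{DIW}. By \eqref{Casy}, those formulas hold to all orders on compact subsets of $[-\delta,t_+)\setminus\{0\}$, once $\Lambda$ is absorbed into the sums.

They are stated in \cite{DIW} for all $t$ up to a fixed number below $t_+$, and there the corrections in Theorem \ref{thm-bessel} are necessary. For the Berg--Letessier--Valent polynomials, the printed leading term at $t=0$ tends to $1/2$, whereas $\cQ_n(0)=1$. Also $\nu y/\eta_0\to\sigma$ as $t\to-\infty$, so for large negative $t$ the printed term $j=1$ is exponentially larger than the polynomial.
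\end{rmk}

\section{Remarks on the moment problem}

The formula $b_{n+1}=(k+1)_q(k+q\ep)_q$ gives
\[
 \frac{N_n}{\sqrt{b_1\cdots b_n}}\sim\sqrt{2\,\Gamma(\kappa+1)\Gamma(\kappa+q\ep)}\;\nu^{-q/2}.
\]
Let $\widehat\pi_n=\pi_n/\sqrt{b_1\cdots b_n}$ be the orthonormal polynomials. By Theorem \ref{thm-airy}, the function $x^{-\gamma}e^{-\rho x^{1/q}}\widehat\pi_n(x)$ has order $\nu^{1/6-q/2}$ at $t=t_+$. This is the pattern behind \cite[Conjecture 6.1]{DIW}. We make no claim about that conjecture for other weights.

For the birth and death families, the estimate on $|x|=1$ in the proof of Theorem \ref{thm-bessel} gives
\[
 \widehat\pi_n(i)=O\bigl(\nu^{(1-q)/2+\alpha(q/2-1)}\bigr).
\]
The three exponents are $-1$, $-5/6$ and $-2/3$. So $\sum|\widehat\pi_n(i)|^2$ converges, which is equivalent to indeterminacy \cite{Akh}. This recovers the indeterminacy results in \cite{BV} and \cite[\S6]{DIW}.

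\end{document}
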